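\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=3cm,bottom=2cm,right=2cm,left=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Linear Congruences Are of Hecke Type]{Linear Congruences for Partitions and $k$-Elongated Plane Partitions Are of Hecke Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the shape of every congruence $\sum_i\lambda_i\,p(A_in+B_i)\equiv 0\pmod{\ell^e}$ for the partition function, with any number of terms and arbitrary progressions. For $\ell=2,3$ there are none. For $\ell\ge5$ we find exactly which progressions can occur, and we show that every congruence is a sum of congruences of the kind produced by Hecke operators. The one-term case recovers Radu's theorems on the conjectures of Subbarao and of Ahlgren and Ono. The decomposition holds modulo odd prime powers for every weakly holomorphic modular form of half-integral weight, and so for all the $k$-elongated plane partition functions.
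\end{abstract}

\maketitle

\section{Introduction}

Ramanujan's congruence families state that the partition function $p(n)$ is divisible by growing powers of $\ell\in\{5,7,11\}$ on the progressions $24n\equiv1\pmod{\ell^\alpha}$. At larger primes one meets relations between several values. Atkin and O'Brien \cite{AOB} found constants $K_\alpha$ such that
\begin{align}
p(169n-7)\equiv K_\alpha\,p(n)\pmod{13^\alpha}\qquad\text{whenever } 24n\equiv1\pmod{13^\alpha}.\label{aob}
\end{align}
Atkin \cite{Atkin} found longer relations, and deduced from them congruences such as $p(11^3\cdot13n+237)\equiv0\pmod{13}$. These relations come from Hecke operators, which is visible in the arguments: in (\ref{aob}), for instance, $24(169n-7)-1=13^2(24n-1)$.

We prove that there are no linear congruences of any other kind. This remains so if we allow a periodic right-hand side and a large set of exceptions.

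\begin{definition}
An integer sequence $S(n)$ is \textit{nearly periodic modulo $M$} if there is a periodic sequence $u(n)$ such that
\[
\liminf_{X\to\infty}\frac{\log X}{\sqrt X}\,\#\{1\le n\le X: S(n)\not\equiv u(n)\ (\mathrm{mod}\ M)\}=0 .
\]
\end{definition}

Throughout, $\ell$ is a prime and $e\ge1$. Partition functions vanish at negative integers.

\begin{theorem}\label{thmp}
Let $(A_i,B_i)\in\Z_{\ge1}\times\Z$ be a nonempty finite list of distinct pairs, and let $\lambda_i$ be integers not divisible by $\ell^e$. Suppose that $\sum_i\lambda_i\,p(A_in+B_i)$ is nearly periodic modulo $\ell^e$.
\begin{enumerate}
\item[(a)] We have $\ell\ge5$, and for every $i$,
\begin{align}
\ell\mid A_i\qquad\text{and}\qquad\leg{1-24B_i}{\ell}\ne1.\label{allowed}
\end{align}
\item[(b)] The terms can be divided into groups, each of which gives a congruence
\[
\sum_i\lambda_i\,p\left(\frac{\ell^{a_i}m_i^2\,x(n)+1}{24}\right)\equiv0\pmod{\ell^e}\qquad\text{for all }n\in\Z.
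\]
Here $a_i\ge0$ and $m_i\ge1$ are integers, and the linear polynomial $x\in\Z[n]$ depends only on the group.
\end{enumerate}
Conversely, if $\ell\ge5$, then every progression satisfying (\ref{allowed}) occurs, with coefficient prime to $\ell$, in some linear congruence modulo $\ell^e$.
\end{theorem}

Coefficients $\lambda_i$ which are periodic functions or integer polynomials in $n$ are also covered, since they become constant modulo $\ell^e$ on suitable residue classes.

\subsection{$k$-Elongated Plane Partitions}
The $k$-elongated plane partition function of Andrews and Paule \cite{AP} is given by
\[
D_k(q)=\sum_{n\ge0}d_k(n)q^n=\prod_{m\ge1}\frac{(1-q^{2m})^k}{(1-q^m)^{3k+1}},
\]
so that $d_0(n)=p(n)$. Banerjee and Smoot \cite{BS} proved a congruence family for $d_5(n)$ modulo powers of $5$, and asked what structure is responsible for such congruences. Our main theorem describes the structure that any linear congruence for these functions must have.

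Let $F=\sum_x c(x)q^x$ be a weakly holomorphic modular form of weight $w\in\frac12+\Z$ on $\Gamma_1(N)$, with $4\mid N$ and integer coefficients. For $d_k$ we take $F=\eta(48\tau)^k/\eta(24\tau)^{3k+1}$, so that $N=1152$ and $c(24n-k-1)=d_k(n)$. Consider a finite sum
\begin{align}
S(n)=\sum_i\lambda_i\,c(x_i(n)),\label{Sdef}
\end{align}
in which $\lambda_i\in\Z$ and the $x_i\in\Z[n]$ are distinct linear polynomials with positive leading coefficients.

\begin{definition}
The \textit{center} of the $i$-th term is the root of $x_i$. Two terms lie in the same \textit{block} if $x_i/x_j$ is a constant whose valuation is even at every prime not dividing $N\ell$.
\end{definition}

\begin{theorem}\label{main}
Let $\ell$ be odd. Then $S(n)$ is nearly periodic modulo $\ell^e$ if and only if the sum over each block is divisible by $\ell^e$ for every integer $n$ other than the center of that block.
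\end{theorem}

\subsection{History}
Ono \cite{Ono} showed that $p(n)$ has congruences $p(An+B)\equiv0\pmod\ell$ for every $\ell\ge5$. Ahlgren and Ono \cite{AO} produced them inside each class modulo $\ell$ allowed by (\ref{allowed}). Radu \cite{Radu1,Radu2} proved that there are none for $\ell=2,3$ and none outside those classes. This settled conjectures of Subbarao and of Ahlgren and Ono. One-term congruences were studied further by Ahlgren, Beckwith and Raum \cite{ABR}, and by Raum \cite{Raum}, who used the modular representation theory of finite groups.

Recently W.~Wang \cite{WWang} gave a general theory of the iterates of $U_\ell$ for eta quotients, including linear recurrences among them. Those recurrences lie within a single block. For a single term modulo $2$, L.~Wang \cite{LWang} has shown that each parity occurs $\gg X^{4/5}/\log X$ times up to $X$, which is a much stronger count than ours in that case. We know of no earlier classification that allows several terms in unrelated progressions.

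Our proof draws on some of this work. The multiplication by a sparse power of $\eta$ in Section \ref{setup} is the device of Bella\"iche, Green and Soundararajan \cite{BGS}. A qualitative form of Lemma \ref{shifts} also follows from Voloch's transcendence theorem \cite{Voloch}. Moving a congruence to another cusp in order to expose a pole is Radu's method. Lemma \ref{ring} is an explicit integral form of the fact that two principal series of $\mathrm{SL}_2(\F_p)$ have no constituent in common.

\subsection{Additional Congruence Results}
The first consequence explains the term \textit{Hecke type}. On a suitable subprogression, each block is a single coefficient sequence of a Hecke translate of $F$.

\begin{corollary}\label{hecke}
Let $S_B$ be the sum over a block, and let $n_0$ be an integer other than its center. There are $h\ge1$ and a linear polynomial $y\in\Z[n]$ such that $S_B(n_0+hn)$ is the coefficient of $q^{y(n)}$ in $F|\mathcal T$. Here $\mathcal T$ is a $\Z_{(\ell)}$-linear combination of products of the operators $U_p$ for $p\mid N\ell$ and $T(p^2),\langle p\rangle$ for $p\nmid N\ell$.
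\end{corollary}

The two-term case of Theorem \ref{main} gives the shape of all \textit{internal} congruences for $d_k$.

\begin{corollary}
Let $\ell$ be odd. Suppose that $d_k(An+B)\equiv\lambda\,d_k(A'n+B')\pmod{\ell^e}$ for all large $n$, and that the two sides are not eventually $0$ modulo $\ell^e$. Then
\[
24(An+B)-k-1=r\,\bigl(24(A'n+B')-k-1\bigr),
\]
where $r$ is a rational square times a product of powers of $2$, $3$ and $\ell$.
\end{corollary}

Modulo $2$ we obtain a version of Subbarao's conjecture for arbitrary sums.

\begin{theorem}\label{parity}
Let $k\ge0$ be even, and let $(A_i,B_i)\in\Z_{\ge1}\times\Z$ be a nonempty finite list of distinct pairs. Then $\sum_i d_k(A_in+B_i)$ takes each parity for $\gg\sqrt X/\log X$ integers $n\le X$.
\end{theorem}

\subsection{Outline}
Section \ref{basic} collects the facts we need about modular forms. In Section \ref{setup} we separate terms with different centers. In Section \ref{algebra} we construct an element of a group ring which separates different square classes. In Section \ref{mainsec} we prove Theorem \ref{main}, and then use the pole of $1/\eta$ to prove Theorems \ref{thmp} and \ref{parity}. Section \ref{discussion} describes what remains open.

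\section{Basic Theory}\label{basic}

\subsection{Forms of Half-Integral Weight}
Let $q=e^{2\pi i\tau}$ and $\theta=\sum_{n\in\Z}q^{n^2}$. For $\gamma=\mat abcd\in\Gamma_0(4)$ we put
\[
f|\gamma=J(\gamma,\tau)^{-2w}f(\gamma\tau),\qquad J(\gamma,\tau)=\frac{\theta(\gamma\tau)}{\theta(\tau)}=\varepsilon_d^{-1}\leg cd(c\tau+d)^{1/2},
\]
with the conventions of \cite{Shimura}. For $4\mid N$, let $\M_w(N)$ be the group of weakly holomorphic forms of weight $w$ on $\Gamma_1(N)$ with integer coefficients. We write $f[x]$ for the coefficient of $q^x$ in $f$, and we set
\[
f|U_m=\sum_x f[mx]q^x,\qquad f_{[s,R]}=\sum_{x\equiv s\ (\mathrm{mod}\ R)}f[x]q^x .
\]
For $\gamma\in\Gamma_0(N)$ the form $f|\gamma$ depends only on $d\bmod N$, and is denoted $f|\langle d\rangle$.

\begin{theorem}[$q$-expansion principle]\label{qexp}
The operators $\langle d\rangle$ preserve $\M_w(N)$. Moreover, let $f$ be weakly holomorphic of weight $w$ on $\Gamma(N)$ with coefficients in $\ell^e\Z$, and let $\ell^m\,\|\,N$. If $\gamma\in\Gamma_0(4)\cap\Gamma_0(\ell^m)$, then the coefficients of $\ell^{-e}f|\gamma$ are integral at every prime above $\ell$.
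\end{theorem}

For holomorphic forms of integral weight, see \cite[Section 12.3]{DI} and \cite[VII, Corollaire 3.12]{DR}. Our version follows on multiplying by $\theta\eta^{24h}$ with $h$ large, since this series is a unit of $\Z((q))$.

We use the following formulas from \cite[Section 1]{Shimura}, whose proofs do not require holomorphy at the cusps. If $f\in\M_w(N)$, then $f(m\tau)$ and $f|U_m$ lie in $\M_w(Nm)$, and
\begin{align}
(f|U_m)|\gamma=\leg md\,(f|\gamma)|U_m\qquad\text{for }\gamma\in\Gamma_0(Nm).\label{Uchar}
\end{align}
For a prime $p\nmid N$, the operator $T(p^2)$ acts on $\M_w(N)\otimes\Z[1/p]$ by
\begin{align}
(f|T(p^2))[x]=f[p^2x]+\leg{(-1)^{w-1/2}x}{p}p^{w-3/2}(f|\langle p\rangle)[x]+p^{2w-2}(f|\langle p^2\rangle)[x/p^2].\label{Tdef}
\end{align}

\begin{lemma}\label{reduce}
Let $p\nmid N$, $p^2\nmid y_0$ and $j\ge0$. There is a polynomial $\mathcal T$ in $T(p^2)$ and $\langle p\rangle$, with coefficients in $\Z[1/p]$, such that $f[p^{2j}y]=(f|\mathcal T)[y]$ for all $f\in\M_w(N)$ and all $y\equiv y_0\pmod{p^2}$.
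\end{lemma}
\begin{proof}
Take $x=p^{2j-2}y$ in (\ref{Tdef}), solve for the first term on the right, and use induction on $j$. The Legendre symbol does not depend on $y$, and the last term is absent when $j=1$.
\end{proof}

\begin{lemma}\label{dissect}
Let $f\in\M_w(N)$ and $\gamma=\mat abcd\in\Gamma_0(NR^2)$. Then $f_{[s,R]}|\gamma=(f|\gamma)_{[a^2s,R]}$. In particular, $f_{[s,R]}\in\M_w(NR^2)$.
\end{lemma}
\begin{proof}
We may assume that $c>0$. For $u\in\Z$, the matrix $\mat1{u/R}01\gamma\mat1{-d^2u/R}01$ is integral, with bottom row $(c,\,d-cd^2u/R)$. Its lower right entry is congruent to $d$ modulo $c/R^2$. This modulus is a multiple of $N$, and is a period of $d\mapsto\varepsilon_d^{-1}\leg cd$ on the integers prime to $c$. Hence
\[
f(\tau+u/R)\,|\,\gamma=(f|\gamma)(\tau+d^2u/R).
\]
Multiply by $R^{-1}e^{-2\pi ius/R}$ and sum over $u\bmod R$.
\end{proof}

\subsection{Frobenius Classes}
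We need one consequence of Deligne's construction of Galois representations; see \cite{Serre}.

\begin{theorem}\label{frob}
Let $k\ge2$ and $N\ge1$ be integers. There is a finite Galois extension $K/\Q$, unramified outside $N\ell$, with the following property. For primes $P\nmid N\ell$, the action of $T(P)$ modulo $\ell$ on $S_k(\Gamma_1(N))\cap\Z[[q]]$ depends only on the Frobenius class of $P$ in $K$. This action is zero when the class is that of complex conjugation.
\end{theorem}

\section{Setup for Proof of Theorem \ref{main}}\label{setup}

Changing the center of a term multiplies its generating function by a power of $q$. We first show that modular forms multiplied by different powers of $q$ cannot cancel.

\begin{lemma}\label{shifts}
Let $H_1,\dots,H_r\in\M_w(N)$ have zero constant terms, and suppose that they are not all divisible by $\ell^e$. Let $t_1,\dots,t_r$ be distinct integers. Then $W=\sum_iq^{t_i}H_i$ satisfies
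\[
\#\{x\le X: W[x]\not\equiv0\ (\mathrm{mod}\ \ell^e)\}\gg\sqrt X/\log X.
\]
\end{lemma}
\begin{proof}
After dividing by a power of $\ell$ and renumbering, we may assume that $e=1$ and that $\ell\nmid H_1[x_0]$ for some $x_0\ne0$. Choose a prime $P_0\nmid6N\ell x_0$, and then $D\ge1$ with $D+x_0\equiv P_0\pmod{P_0^2}$. Note that $P_0\nmid D$.

Let $T\equiv1\pmod{P_0^2}$ be a large power of $\ell$. Put $\mathcal E=\eta(24D\tau)^T$ if $\ell$ is odd, and $\mathcal E=\theta(\tau)\eta(24D\tau)^T$ if $\ell=2$. In both cases
\begin{align}
\mathcal E\equiv\sum_{y\ge1}\leg{12}{y}q^{DTy^2}\pmod\ell.\label{sparse}
\end{align}
For $T$ large enough, the products $g_i=H_i\mathcal E$ are cusp forms of one integral weight on $\Gamma_1(N')$, where $N'=576DN$, and
\[
g_1[DT+x_0]\equiv H_1[x_0]\not\equiv0\pmod\ell .
\]
Fix such a $T$. We have $DT+x_0=P_0n_1$ with $n_1>0$ and $P_0\nmid n_1N'\ell$.

Let $K$ be the field of Theorem \ref{frob} for this weight and level. For $2\le i\le r$, choose distinct primes $Q_i\nmid N'\ell n_1(t_1-t_i)$ in the class of complex conjugation. Then $\ell\mid g_i[m]$ whenever $Q_i\,\|\,m$. Consider the primes $P\nmid n_1$ in the Frobenius class of $P_0$ such that
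\[
Pn_1+t_1-t_i\equiv Q_i\pmod{Q_i^2}\qquad(2\le i\le r).
\]
These congruences place $P$ in a reduced class modulo $\prod Q_i^2$. The corresponding cyclotomic field is linearly disjoint from $K$, because $K$ is unramified at each $Q_i$. By Chebotarev's theorem such primes $P$ have positive density. For each of them,
\[
(W\mathcal E)[Pn_1+t_1]\equiv g_1[Pn_1]=(g_1|T(P))[n_1]\equiv g_1[P_0n_1]\not\equiv0\pmod\ell.
\]
Thus $W\mathcal E$ has $\gg X/\log X$ nonzero coefficients modulo $\ell$ up to $X$. By (\ref{sparse}), each nonzero coefficient of $W$ contributes to $O(\sqrt X)$ of them.
\end{proof}

Let $S_z$ be the sum of the terms of (\ref{Sdef}) with center $z$. Write $z=-s/R$ in lowest terms, with $R>0$. These terms have $x_i=u_i(Rn+s)$ for distinct positive integers $u_i$, and
\begin{align}
\sum_{n\in\Z}S_z(n)q^{Rn+s}=\sum_i\lambda_i\,(F|U_{u_i})_{[s,R]}\label{Gz}
\end{align}
is a weakly holomorphic form of weight $w$.

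\begin{theorem}\label{centers}
Let $\ell$ be any prime. If $S$ is nearly periodic modulo $\ell^e$, then $S_z(n)\equiv0\pmod{\ell^e}$ for every center $z$ and every integer $n\ne z$.
\end{theorem}
\begin{proof}
Suppose that $\ell^e\nmid S_{z_0}(n_0)$ with $n_0\ne z_0$, and let $u$ be any periodic sequence. Assume first that $n_0$ is not a center. Choose a period $h$ of $u$ larger than every $|z-z'|$ and $|n_0-z|$, where $z,z'$ are centers. Let $L$ be a common denominator of the centers. By (\ref{Gz}) and Lemma \ref{dissect}, each series
\[
H_z=\sum_{n\equiv n_0\ (\mathrm{mod}\ h)}S_z(n)q^{L(n-z)}
\]
is a weakly holomorphic form of weight $w$. It has no constant term, by the choice of $h$. Furthermore,
\[
\sum_{n\equiv n_0\ (\mathrm{mod}\ h)}\bigl(S(n)-S(n-h)\bigr)q^{Ln}=\sum_z\bigl(q^{Lz}-q^{L(z+h)}\bigr)H_z,
\]
and the exponents $Lz$ and $L(z+h)$ are all distinct. By Lemma \ref{shifts}, $S(n)\not\equiv S(n-h)\pmod{\ell^e}$ for $\gg\sqrt X/\log X$ integers $n\le X$. For each of these, $S$ differs from $u$ at $n$ or at $n-h$. So $S$ is not nearly periodic.

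If $n_0$ is the center of some other term, apply this argument to $S_{z_0}$ alone, with $u=0$. It shows that there are infinitely many choices for $n_0$, so we may pick one that is not a center.
\end{proof}

\section{Algebra Structure}\label{algebra}

\subsection{An Identity in the Group Ring}
Let $p$ be an odd prime, let $\psi$ be a nontrivial additive character of $\F_p$, and let $t\in\F_p^\times$ be a nonsquare. In the group ring of $\mathrm{SL}_2(\F_p)$ over $\Z[e^{2\pi i/p}]$, put
\[
E=\sum_{b\in\F_p}\psi(-b)\mat1b01,\qquad Y=\sum_{c\in\F_p}\mat10c1,\qquad\Omega=Y\left(1-\mat t00{t^{-1}}\right)E .
\]

\begin{lemma}\label{ring}
Let $v$ be a vector in a complex right representation of $\mathrm{SL}_2(\F_p)$. Suppose that $v|\mat a0cd=\epsilon(d)v$ for all lower triangular matrices, where $\epsilon$ is either trivial or the Legendre symbol. Then $v|E\Omega=0$ in the first case, and $v|E\Omega=4p\cdot v|E$ in the second.
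\end{lemma}
\begin{proof}
The vector $v|g$ depends only on the top row $(x,y)$ of $g$. Call it $v(x,y)$. Then $v(x,y)|g=v((x,y)g)$ and $v(ax,ay)=\epsilon(a)v(x,y)$. Put $v'=\sum_xv(x,1)$. Since $v|E=\sum_b\psi(-b)v(1,b)$, we have
\[
v|EY=\sum_{b,c}\psi(-b)\,v(1+bc,b)=pv+\mathfrak g\,v',\qquad\mathfrak g=\sum_{b\ne0}\epsilon(b)\psi(-b).
\]
The diagonal matrix in $\Omega$ multiplies both $v$ and $v'$ by $\epsilon(t)$. This settles the first case, and in the second it gives $v|E\Omega=2(pv+\mathfrak g v')|E$.

Now $v(0,1)|E=0$. For $x\ne0$ we have $v(x,1)|E=\epsilon(x)\psi(1/x)\,v|E$. Hence $v'|E=\overline{\mathfrak g}\,v|E$. For the Legendre symbol, $\mathfrak g\overline{\mathfrak g}=p$.
\end{proof}

\subsection{Separation of Square Classes}

\begin{theorem}\label{square}
Let $\ell$ be odd, let $p\nmid N\ell$ be prime, and let $h,h^*\in\M_w(N)$. Suppose that $p\nmid y_0$, $K\ge1$, and
\[
h[y]+h^*[py]\equiv0\pmod{\ell^e}\qquad\text{for all }y\equiv y_0\pmod{p^K}.
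\]
Then $h[y]\equiv h^*[py]\equiv0\pmod{\ell^e}$ for all $y\equiv y_0\pmod p$.
\end{theorem}
\begin{proof}
Let $f=h+h^*|U_p\in\M_w(Np)$, so that $\ell^e$ divides $f_{[y_0,p^K]}$. Apply Lemma \ref{dissect} and Theorem \ref{qexp} to matrices in $\Gamma_0(Np^{2K+1})$ with $a\equiv1\pmod{Np}$. These fix $f$, and $a^2y_0$ runs through all classes modulo $p^K$ above $y_0\bmod p$. Hence $\ell^e$ divides $f_{[y_0,p]}$.

The group $\Gamma_1(N)$ acts on the forms of weight $w$ for $\Gamma_1(N)\cap\Gamma(p)$ through the quotient $\mathrm{SL}_2(\F_p)$. Put
\[
v=h(\tau/p),\qquad v^*=(h^*|U_p)(\tau/p).
\]
If $\gamma=\mat abcd\in\Gamma_1(N)$ and $p\mid b$, then $(\gamma\tau)/p=\mat a{b/p}{pc}d(\tau/p)$. The multipliers of these two matrices differ by $\leg pd^{2w}=\leg dp$, because $2w$ is odd and $d\equiv1\pmod4$. For $v^*$, this sign is cancelled by the one in (\ref{Uchar}). Thus
\[
v|\gamma=\leg dp v,\qquad v^*|\gamma=v^* .
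\]

Take $\psi(b)=e^{2\pi iby_0/p}$. Then $(v+v^*)|E=p\,f_{[y_0,p]}(\tau/p)$ has coefficients in $\ell^e\Z$. By Theorem \ref{qexp}, its image under $\Omega$ is also divisible by $\ell^e$ at the primes above $\ell$. By Lemma \ref{ring}, that image is
\[
4p\cdot v|E=4p^2\,h_{[y_0,p]}(\tau/p).
\]
Since $\ell\nmid2p$, the theorem follows.
\end{proof}

\section{Main Theorem}\label{mainsec}

\subsection{Decomposition into Blocks}

\begin{proof}[Proof of Theorem \ref{main}]
If every block vanishes away from its center, then $S$ is eventually $0$ modulo $\ell^e$. For the converse, Theorem \ref{centers} lets us assume that there is only one center. In the notation of (\ref{Gz}), we then know that
\begin{align}
\sum_i\lambda_i\,c(u_ix)\equiv0\pmod{\ell^e}\qquad\text{for all nonzero }x\equiv s\pmod R.\label{rel}
\end{align}
Fix a prime $p\nmid N\ell$. We show that (\ref{rel}) holds separately for the terms with $v_p(u_i)$ even and for those with $v_p(u_i)$ odd. Repeating this for each such prime dividing $\prod u_i$ proves the theorem.

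Write $R=p^bR'$ with $p\nmid R'$, and define
\[
F_j=\sum_{v_p(u_i)=j}\lambda_i\,\bigl(F|U_{u_i/p^j}\bigr)_{[p^js,R']}.
\]
These forms lie in $\M_w(N')$ for some $N'$ prime to $p$. If $x\equiv s\pmod{R'}$, then $F_j[p^jx]$ is the part of (\ref{rel}) with $v_p(u_i)=j$. Otherwise $F_j[p^jx]=0$. So $\ell^e$ divides $\sum_jF_j[p^jx]$ for all nonzero $x\equiv s\pmod{p^b}$.

Fix a nonzero $x_0\equiv s\pmod R$, and write $x_0=p^\nu y_0$ with $p\nmid y_0$. By Lemma \ref{reduce}, there are $h,h^*\in\M_w(N')\otimes\Z[1/p]$ such that, for all $y\equiv y_0\pmod{p^{b+2}}$,
\[
\sum_{j+\nu\text{ even}}F_j[p^{j+\nu}y]=h[y],\qquad\sum_{j+\nu\text{ odd}}F_j[p^{j+\nu}y]=h^*[py].
\]
Their sum is divisible by $\ell^e$. After clearing powers of $p$, Theorem \ref{square} shows that each is divisible by $\ell^e$. Now take $y=y_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hecke}]
In a block we can write $x_i=t_im_i^2x$, where $x\in\Z[n]$, $t_i$ divides a power of $N\ell$, and $m_i$ is prime to $N\ell$. Let $\mu^2$ be the largest square prime to $N\ell$ which divides $x(n_0)$. Put $h=\mu^4\prod m_i^2$ and $y(n)=x(n_0+hn)/\mu^2$. Then
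\[
c\bigl(x_i(n_0+hn)\bigr)=(F|U_{t_i})\bigl[(m_i\mu)^2y(n)\bigr].
\]
For each prime $p\mid m_i\mu$, the class of $y(n)$ modulo $p^2$ is fixed and nonzero. Apply Lemma \ref{reduce} at each of these primes in turn.
\end{proof}

\subsection{The Pole}
For odd $r\ge1$, define $p_r(n)$ by $\sum p_r(n)q^n=\prod_{m\ge1}(1-q^m)^{-r}$. Put $\kappa=24/\gcd(r,3)$ and $\rho=r/\gcd(r,3)$, so that $\gcd(\kappa,\rho)=1$. In this subsection
\[
F=\eta(\kappa\tau)^{-r}=\sum_{n\ge0}p_r(n)q^{\kappa n-\rho}.
\]
This is a form of weight $w=-r/2$ on $\Gamma_0(\kappa^2)$ with a real character.

\begin{theorem}\label{pole}
Assume that $r=1$ or $\ell=2$. Suppose that $\sum_i\lambda_i\,p_r(A_in+B_i)$ is nearly periodic modulo $\ell^e$, where the pairs $(A_i,B_i)$ and the integers $\lambda_i$ are as in Theorem \ref{thmp}. Then $r=1$, $\ell\ge5$, and (\ref{allowed}) holds for every $i$.
\end{theorem}
\begin{proof}
By Theorem \ref{centers} we may assume that there is one center, so that $\kappa(A_in+B_i)-\rho=u_i(Rn+s)$. The center is not an integer, so the sum is divisible by $\ell^e$ for all $n\in\Z$. Each $u_i$ is prime to $\kappa$.

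Write $u_i=\ell^{a_i}v_i$ with $\ell\nmid v_i$. Write $R=R_0R_1$, where $R_0$ divides a power of $\kappa\ell$ and $R_1$ is prime to $\kappa\ell$. Put
\[
m_i=v_iR_1,\qquad f_i=\bigl(F|U_{\ell^{a_i}}\bigr)_{[v_is,R_0]}.
\]
The following form on a principal congruence subgroup is then divisible by $\ell^e$:
\begin{align}
G=\sum_i\lambda_i\sum_{x\equiv s\ (\mathrm{mod}\ R)}c(u_ix)q^{x/R_1}
=\sum_i\frac{\lambda_i}{m_i}\sum_{b=0}^{m_i-1}e^{-2\pi ibs/R_1}f_i\left(\frac{\tau+b}{m_i}\right).\label{Gdef}
\end{align}

Call $i$ \textit{polar} if $a_i=0$ and $\alpha^2v_is\equiv-\rho\pmod{R_0}$ for some $\alpha$ prime to $\kappa\ell$. We have $u_is\equiv-\rho\pmod\kappa$, and integers congruent to $1$ modulo $\kappa$ are squares modulo every power of $\kappa$. So if $\ell\mid\kappa$, every $i$ is polar. If $r=1$ and $\ell\ge5$, then $i$ is polar exactly when (\ref{allowed}) fails. It therefore suffices to show that no index is polar.

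Suppose otherwise. The $m_i$ of the polar indices are distinct. Number the terms so that $i=1$ is polar with $m_1$ largest, and let $\alpha$ be as in the definition for $i=1$. Let $C$ be a large power of $\kappa\ell$, and choose $\gamma\in\mathrm{SL}_2(\Z)$ with first column $(m_1\alpha,C)$. For each $i$ and $b$, put $t=\gcd(m_1\alpha+bC,m_i)$. Then
\[
\begin{pmatrix}1&b\\0&m_i\end{pmatrix}\gamma=\begin{pmatrix}\alpha'&*\\m_iC/t&*\end{pmatrix}\begin{pmatrix}t&b'\\0&m_i/t\end{pmatrix},\qquad\alpha'=\frac{m_1\alpha+bC}{t},
\]
where $b'\in\Z$ and the first factor on the right lies in $\Gamma_0(C)$. By (\ref{Uchar}) and Lemma \ref{dissect}, the term $(i,b)$ of (\ref{Gdef}) contributes to $G|\gamma$ a root of unity times
\begin{align}
\frac{\lambda_i\,t^w}{m_i}\,\bigl(F|U_{\ell^{a_i}}\bigr)_{[\alpha'^2v_is,R_0]}\left(\frac{t^2\tau+tb'}{m_i}\right).\label{contribution}
\end{align}

If $i$ is not polar, then $r=1$. The only negative exponent of $F$ is then $-1$, so (\ref{contribution}) has no negative exponent. If $i$ is polar, the exponents in (\ref{contribution}) are at least $-\rho t^2/m_i$. This exceeds $-\rho m_1$ unless $i=1$ and $t=m_1$, which forces $b=0$ and $\alpha'=\alpha$. In that case the class $\alpha^2v_1s$ contains the leading exponent $-\rho$ of $F$.

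Hence the leading coefficient of $G|\gamma$ is a root of unity times $\lambda_1m_1^{w-1}$. Since $\ell\nmid m_1$ and $\ell^e\nmid\lambda_1$, this contradicts Theorem \ref{qexp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{parity}]
We have $d_k(n)\equiv p_{k+1}(n)\pmod2$. By Theorem \ref{pole}, the sum is not nearly periodic modulo $2$. Take $u=0$ and $u=1$ in the definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmp}]
Part (a) is Theorem \ref{pole} with $r=1$. For (b), apply Theorem \ref{main} to $F=1/\eta(24\tau)$, with $N=576$. The centers are not integers, and the $u_i$ are prime to $6$. So within a block $u_i=\ell^{a_i}m_i^2u$ for one integer $u$, and we take $x=u(Rn+s)$.

For the converse we use the following result of Ahlgren and Ono \cite{AO}. The sum of the terms $c(x)q^x$ with $\leg{-x}\ell\ne1$ is congruent modulo $\ell^e$ to a cusp form $g$ with integer coefficients, of some half-integral weight $w'$ on some $\Gamma_1(N')$.

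Take a prime $Q\equiv1\pmod{24N'\ell}$, and put $\mu=Q^{2w'-2}$. Let $\Pi$ be the characteristic polynomial of $T(Q^2)$ on the cusp forms of this weight and level over $\Z[1/Q]$, and let $d$ be its degree. For each such form $f$ and each $j\ge1$, (\ref{Tdef}) gives
\[
(f|T(Q^2))[Q^{2j}x]=f[Q^{2j+2}x]+\mu f[Q^{2j-2}x].
\]
Write $Z^d\,\Pi(Z+\mu/Z)=\sum_j\lambda_jZ^j$, so that $\lambda_0=\mu^d$. The coefficient of $q^{Q^{2d}x}$ in $g|\Pi(T(Q^2))=0$ now gives
\[
\sum_{j=0}^{2d}\lambda_j\,c(Q^{2j}x)\equiv0\pmod{\ell^e}\qquad\text{whenever }\leg{-x}\ell\ne1 .
\]
Clear powers of $Q$ and put $x=24(An+B)-1$, where $An+B$ is the given progression.
\end{proof}

\section{Discussion}\label{discussion}

The restriction to odd $\ell$ in Theorem \ref{main} is necessary. The form $\theta(\tau)\eta(\tau)^2\eta(11\tau)^2$ has level $44$ and is congruent modulo $2$ to the weight $2$ newform of level $11$. It therefore satisfies $c(3x)\equiv c(x)\pmod2$ for $x\equiv1\pmod3$, although the two terms lie in different blocks and $c(1)=1$. The factor $4$ in Lemma \ref{ring} allows for such relations.

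Theorem \ref{main} and Corollary \ref{hecke} reduce all linear congruences modulo odd prime powers to one-term congruences for Hecke translates of $F$. For $p(n)$ modulo powers of $2$ and $3$, Theorem \ref{thmp} is a complete answer. For $\ell\ge5$ we have determined which progressions can occur and how the terms must be related, but we have not listed the one-term congruences themselves. That is the problem studied in \cite{ABR,Raum}. Nor do we decide for which $k$ and $\ell$ the function $d_k$ has an infinite family like the one in \cite{BS}.

\end{document}
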